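\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cod}{\mathcal C}
\newcommand{\Ann}{\mathcal A}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Asymptotic flatness from spacetime curvature]{Asymptotic flatness and energy-momentum\\ from the curvature of spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bando-Kasue-Nakajima and Nerz characterized asymptotically flat Riemannian manifolds without using coordinates. We prove a Lorentzian counterpart in all dimensions $n\ge3$. A complete spacelike hypersurface is asymptotically flat, up to a finite cover of its end, if and only if it is non-collapsed at infinity and both its mean curvature and the curvature of the surrounding spacetime decay. Nothing is assumed about its intrinsic curvature or the trace free part of its second fundamental form, and integral decay suffices. In particular, Bartnik's phase space is characterized by a finite second moment of the Bel-Robinson density. Moreover, the hypersurface approaches a graph in Minkowski space at the rate of the spacetime curvature, no matter how small the decay order of its mean curvature is. This characterizes asymptotically flat vacuum spacetimes, and it yields a coordinate-free energy-momentum even on slices where the integrals of Arnowitt-Deser-Misner diverge.
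\end{abstract}
\maketitle

\section{Introduction}
Isolated systems in general relativity are modeled by asymptotically flat initial data sets $(M,g,k)$. The definition postulates a chart at infinity in which the metric $g$ approaches the Euclidean metric $\delta$ and the second fundamental form $k$ decays. It is an old problem to recognize the existence of such a chart from the geometry. In 1989, Bando-Kasue-Nakajima showed that a Riemannian manifold is asymptotically locally Euclidean if it has Euclidean volume growth and its curvature decays pointwise faster than quadratically \cite{BKN}. Reiris derived asymptotic flatness from the stationary vacuum equations \cite{Re}. In three dimensions, Nerz characterized it by curvature decay and the existence of a foliation of constant mean curvature (CMC) as constructed by Huisken-Yau \cite{HuY,Ne2}. His theorem has a Sobolev version, and he used it to give a geometric definition of linear momentum. A corresponding characterization of initial data sets by surfaces of constant spacetime mean curvature is described by Cederbaum-Metzger \cite[Sect.~5]{CM}.

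Outside the stationary setting, these results assume that the \emph{intrinsic} curvature decays. As soon as momentum is involved, they also assume that $k$ decays. However, both tensors depend on the way in which the slice is bent, and they can cancel in the Gau\ss\ equation. The gravitational field itself is the curvature of the \emph{spacetime}. We prove that this curvature detects asymptotic flatness, together with the scalar $H=\tr k$ which describes the choice of the slice. The following is a simple version of the result.

\begin{corollary}[Pointwise version of Theorem~\ref{main}]\label{simple}
Let $(M,g,k)$ be a complete, orientable spacelike hypersurface with one end in a four-dimensional spacetime. Let $r$ be the distance to a point of $M$ and $\tau\in(0,2)$. Assume that, near infinity,
\begin{enumerate}
\item[(a)] the curvature tensor of the spacetime is $O(r^{-2-\tau})$ along $M$, where the norm is defined using the unit normal of $M$;
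\item[(b)] $|H|+r|\nabla H|=O(r^{-1-\tau})$, for example $M$ is maximal;
\item[(c)] $\limsup_{x\to\infty}r(x)^{-3}\vol B(x,r(x)/2)>0$.
\end{enumerate}
Then there is a chart $y$ from the complement of a compact set onto the exterior of a ball in $\R^3$ in which
\[ |g-\delta|+|y||\partial g|+|y|^2|\Rm_g|+|y||k|=O(|y|^{-\tau}). \]
\end{corollary}

Thus, if $\tau>\frac12$, the energy density is $O(r^{-3-\ve})$, and the energy is not zero, then the CMC-foliation exists by \cite{Ne1}. It becomes a conclusion instead of an assumption.

The main theorem holds in every dimension, uses only weighted $L^p$-norms, and is an equivalence without loss of decay or regularity. Already for $k=0$ it gives a Sobolev version of the theorem by Bando-Kasue-Nakajima, the lack of which was pointed out in \cite{Ne2}. For $p=2$ it identifies the fall-off defining Bartnik's phase space \cite{Ba2}.

\begin{corollary}[Bel-Robinson version of Theorem~\ref{main}]\label{BR}
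Let $(M,g,k)$ be a complete, orientable, three-dimensional maximal vacuum initial data set with one end, and let $\mathcal E$ and $\mathcal B$ be the electric and magnetic parts of the Weyl tensor. There is a chart at infinity with $(g-\delta,k)\in H^2_{-1/2}\times H^1_{-3/2}$ if and only if \textup{(c)} holds and
\[ \int_M r^2\big(|\mathcal E|^2+|\mathcal B|^2\big)\,dv<\infty . \]
\end{corollary}

Furthermore, the theorem separates the decay of the field from the decay of the slicing. Suppose that the spacetime curvature decays with order $\tau$, while $H$ decays only with some arbitrarily small order $\ve>0$. Then the data still agree with those of a graph in Minkowski space up to errors of order $\tau$. We draw two conclusions from this. In vacuum, the \emph{spacetime} is asymptotically flat of order $\tau$ (Theorem~\ref{spacetime}). For arbitrary matter, there is a coordinate-free energy-momentum extending the one of Arnowitt-Deser-Misner (ADM) \cite{ADM} (Theorem~\ref{momentum}). The familiar threshold $\frac{n-2}2$ for its existence \cite{Ba1,Ch1} has to be imposed only on the spacetime curvature, and not on $g$ or $k$. Neither (b) nor (c) can be omitted, even in flat spacetimes (Remark~\ref{sharp}).

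The rigidity behind these results goes back to Cheng-Yau's Bernstein theorem for maximal hypersurfaces of Minkowski space \cite{CY}. Exterior maximal graphs in Minkowski space were treated by Hong-Yuan \cite{HY}. In our setting, no ambient coordinates are given and no curvature bound for $g$ is known at the outset. We combine a weighted form of Petersen-Wei's volume comparison \cite{PW} with an integrated Simons identity in the manner of Schoen-Simon-Yau \cite{SSY}; for $n=3$ and $p=2$, the latter is a standard tool in the maximal gauge, see \cite{KRS}. We then construct a frame at infinity by local gauge fixing in the spirit of Uhlenbeck \cite{Uh}. Here, the structure group is not compact, and we have to prove that the boosts between different scales do not accumulate.

\section*{Structure of the paper}
Section~\ref{notation} contains the definitions and two quoted estimates. In Section~\ref{regularity}, we show that the end blows down to a flat cone. The main theorem is stated and proven in Section~\ref{mainsec}. We apply it to vacuum spacetimes and to the energy-momentum in Section~\ref{other}.

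\section{Assumptions and notation}\label{notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant which does not depend on the scale under consideration.

\begin{definition}[Exterior data sets]
An \emph{exterior data set} consists of a smooth, connected Riemannian manifold $(M,g)$ of dimension $n\ge3$ and a smooth symmetric two-tensor $k$. We require $M$ to be complete as a metric space, to have exactly one end, and to have a compact, non-empty boundary. We set $H:=\tr k$ and $r:=1+\operatorname{dist}(\cdot,\partial M)$. The data set is \emph{non-collapsed} if
\[ \limsup_{x\to\infty}\ r(x)^{-n}\vol B(x,r(x)/2)>0 . \]
\end{definition}
Any isolated end of a complete manifold can be cut off to obtain such a data set. Non-collapsing is required only along one sequence of points. It is a local substitute for the growth assumption on concentric balls in \cite{BKN}.

\begin{definition}[Ambient curvature]
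Let $V:=\R\vartheta\oplus TM$ carry the Lorentzian metric extending $g$ for which $\vartheta\perp TM$ and $\langle\vartheta,\vartheta\rangle=-1$. Define a metric connection on $V$ by
\[ D_XY:=\nabla_XY+k(X,Y)\,\vartheta,\qquad D_X\vartheta:=k(X,\cdot)^\sharp . \]
Its curvature $F$ is the \emph{ambient curvature}. It consists of the two tensors
\[ G_{ijab}=\Rm_{ijab}+k_{ib}k_{ja}-k_{ia}k_{jb},\qquad \Cod_{ija}=\nabla_ik_{ja}-\nabla_jk_{ia}, \]
where $\Rm_{ijji}$ is a sectional curvature. Norms and derivatives of $F$ are those of $(G,\Cod)$. We abbreviate
\[ \Phi:=(F,\nabla H,H^2). \]
\end{definition}
If $M$ lies in a spacetime with unit normal $\vartheta$, then $D$ is the Levi-Civita connection of the spacetime, and $F$ is its curvature tensor with two slots restricted to $TM$. The energy density $\mu=\frac12(\tr\Ric-|k|^2+H^2)$ and the momentum density $J=\nabla H-\dv k$ are traces of $F$. We regard the inclusion $e:TM\to V$ as a $V$-valued one-form. The symmetry of $k$ means that $d^De=0$.

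Taking traces gives $\Ric=\tr G+k\circ k-Hk$. As $k\circ k-Hk\ge-\frac14H^2g$, we have
\begin{equation}\label{gauss}
 \Ric\ge-C|\Phi|\,g,\qquad |\Rm|\lesssim|\Phi|+|k|^2 .
\end{equation}
Moreover, $k$ solves the div-curl system
\begin{equation}\label{codazzi}
 \nabla_ik_{ja}-\nabla_jk_{ia}=\Cod_{ija},\qquad (\dv k)_j=\nabla_jH+\Cod_{iji}.
\end{equation}

\begin{definition}[Weighted spaces]
Throughout, we fix $p\in[2,\infty)$ with $p>\frac n2$, $q\in[1,\infty]$, and an integer $m\ge0$. For a tensor $T$, let
\[ \|T\|_{l,j}:=\sum_{i=0}^l2^{ij}\Big(2^{-nj}\int_{\{2^j\le r\le2^{j+1}\}}|\nabla^iT|^p\,dv\Big)^{1/p}. \]
We write $T\in W^l_\beta$ if $(2^{-\beta j}\|T\|_{l,j})_j\in\ell^q$. In a chart $y$ at infinity, the same notation refers to $|y|$ and the Euclidean metric.
\end{definition}
For $q=p$ these are Bartnik's spaces \cite{Ba1}, while $q=\infty$ accommodates pointwise bounds. We will often use the following consequences of $p>\frac n2$ on bounded smooth domains. The embedding $W^{1,p}\subset L^{2p}$ is compact. The space $W^{m+2,p}$ is an algebra of continuous functions which acts on $W^{l,p}$ for $l\le m+2$. The product of two elements of $W^{m+1,p}$ lies in $W^{m,p}$.

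\begin{definition}[Asymptotic flatness]
An end is \emph{asymptotically flat of order $\ve$} if it has a smooth chart onto the exterior of a ball in $\R^n$ in which $g-\delta\in W^{m+2}_{-\ve}$ and $k\in W^{m+1}_{-1-\ve}$.
\end{definition}

We quote two local estimates. In both, the balls are assumed to have compact closure in the interior of the manifold, and $\Ric_-$ is the negative part of the lowest eigenvalue of $\Ric$.

\begin{theorem}[Volume comparison {\cite{PW}}]\label{PW}
For $0<s<t$,
\[ \Big(\frac{\vol B(x,t)}{t^n}\Big)^{\frac1{2p}}\le\Big(\frac{\vol B(x,s)}{s^n}\Big)^{\frac1{2p}}+C(n,p)\,t^{1-\frac n{2p}}\,\|\Ric_-\|_{L^p(B(x,t))}^{1/2}. \]
\end{theorem}

\begin{theorem}[Harmonic radius {\cite[Thm~5.4]{Pe}, \cite[Sect.~2]{Sc}}]\label{harm}
Assume that $\int_{B(x,2)}|\Rm|^p\,dv\le\Lambda$ and that $\vol B(x',s)\ge vs^n$ for all $x'\in B(x,1)$ and $s\le1$. Then there are harmonic coordinates on $B(x,r_0)$ with $\frac12\delta\le g\le2\delta$ and $\|g\|_{W^{2,p}}\le C$, where $r_0>0$ and $C$ depend only on $n$, $p$, $v$, and $\Lambda$.
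\end{theorem}

\section{Regularity of the end}\label{regularity}
In this section, we prove that the end is close to a flat cone at every large scale. We first bound the volume and the second fundamental form. These two steps use neither a Sobolev inequality nor non-collapsing.

\subsection{Volume and second fundamental form}
\begin{lemma}[Volume growth]\label{volume}
If $\Phi\in W^0_{-2-\ve}$ for some $\ve>0$, then $\vol\{r\le R\}\lesssim R^n$. Furthermore, there is a function $o(R)\to0$ such that
\begin{equation}\label{almostharmonic}
 \Big|\int r^{1-n}\langle\nabla r,\nabla\varphi\rangle\,dv\Big|\le o(R)\sup|\varphi|
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $\{r>R\}$. For $q=\infty$, the assumption holds whenever $|\Phi|\lesssim r^{-2-\ve}$ pointwise.
\end{lemma}
\begin{proof}
For $b\in\partial M$, parametrize the normal geodesic $\gamma_b$ by $t=r\in[1,c(b))$, where $c(b)$ corresponds to its cut point. Write $dv=\Theta\,dt\,db$ and set $\psi:=(\Theta'/\Theta-\frac{n-1}t)_+$. The Riccati equation and \eqref{gauss} give
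\begin{equation}\label{riccati}
 \psi'+\frac{\psi^2}{n-1}+\frac{2\psi}t\le C|\Phi| .
\end{equation}
Fix $0<\sigma<\min\{\ve,1\}$ and let $\alpha:=2p-n+p\sigma$. Using $\Theta'\le(\psi+\frac{n-1}t)\Theta$, we get
\[ (t^\alpha\psi^{2p-1}\Theta)'\le t^\alpha\Theta\Big(C|\Phi|\psi^{2p-2}-\frac{2p-n}{n-1}\,\psi^{2p}-\frac{2p-1-p\sigma}t\,\psi^{2p-1}\Big). \]
The last term is non-positive. We apply Young's inequality to the first one and integrate in $t$ and $b$. As $\psi$ is bounded on $\partial M$ and $\sigma<\ve$, this yields
\begin{equation}\label{psi}
 \int_Mr^\alpha\psi^{2p}\,dv\lesssim1+\int_Mr^\alpha|\Phi|^p\,dv<\infty .
\end{equation}

Let $w_b(t):=t^{1-n}\Theta$ for $t<c(b)$ and $w_b(t):=0$ otherwise. Then $w_b'\le\psi w_b$ in the sense of distributions. Define
\[ N_j:=\sup_{t\le2^{j+1}}\int_{\partial M}w_b(t)\,db,\qquad I_j:=\int_{\{2^j\le r\le2^{j+1}\}}r^{1-n}\psi\,dv . \]
We have $N_j\le N_{j-1}+I_j$ and $\vol\{r\le2^{j+1}\}\lesssim2^{nj}N_j$. By H\"older's inequality and \eqref{psi},
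\[ I_j\lesssim2^{-j\sigma/2}N_j^{1-\frac1{2p}}\le2^{-j\sigma/2}(1+N_j). \]
Therefore $N_j$ is bounded and $\sum_jI_j<\infty$. This proves the volume bound.

Since $w_b\ge0$ and $w_b(1)=1$, the total variation of $w_b$ is at most $1+2\int\psi w_b\,dt$. This is an integrable function of $b$. The integral in \eqref{almostharmonic} equals $\iint w_b\,(\varphi\circ\gamma_b)'\,dt\,db$. Hence we can take for $o(R)$ the integral over $b$ of the variation of $w_b$ on $(R,\infty)$, which tends to zero by dominated convergence.

Finally, if $|\Phi|\lesssim r^{-2-\ve}$, then \eqref{riccati} gives $(t^2\psi)'\lesssim t^{-\ve}$. Thus $\psi\lesssim t^{-1-\sigma}$ and $\Theta\lesssim t^{n-1}$, which implies the last claim.
\end{proof}

\begin{lemma}[$L^{2p}$-estimate for the second fundamental form]\label{simons}
Every Lipschitz function $\varphi\ge0$ with compact support in the interior of $M$ satisfies
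\[ \int|k|^{2p}\varphi^{2p}\,dv\le C(n,p)\int\big(|\Phi|^p\varphi^{2p}+|\nabla\varphi|^{2p}\big)\,dv . \]
If $\Phi=0$, then $\frac12\Delta|k|^2=|\nabla k|^2+|k|^4$.
\end{lemma}
\begin{proof}
Let $Z_i:=k_{ja}\nabla_jk_{ia}-k_{ia}\nabla_jk_{ja}$. By \eqref{codazzi}, we have $Z=\frac12\nabla|k|^2+O(|k||\Phi|)$. In an orthonormal eigenbasis of $k$ with eigenvalues $\lambda_i$, the Ricci identity gives
\[ \dv Z=|\nabla k|^2-\tfrac12|\Cod|^2-|\dv k|^2+\sum_{i<j}\Rm_{ijji}(\lambda_i-\lambda_j)^2 . \]
Here $\Rm_{ijji}=G_{ijji}-\lambda_i\lambda_j$ and $-\sum_{i<j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2=|k|^4-H\tr k^3$. This proves the identity for $\Phi=0$. In general, it shows that
\[ \dv Z\ge|\nabla k|^2+\tfrac12|k|^4-C|\Phi|^2 . \]
Let $u:=(|k|^2+s^2)^{1/2}$ with $s>0$, so that $Z=u\nabla u+O(u|\Phi|)$ and $|\nabla u|\le|\nabla k|$. We multiply by $u^{2p-4}\varphi^{2p}$ and integrate by parts. The resulting term $-(2p-4)u^{2p-4}|\nabla u|^2\varphi^{2p}$ is non-positive since $p\ge2$. We absorb the remaining terms containing $\nabla u$ and let $s\to0$ to get
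\[ \int|k|^{2p}\varphi^{2p}\,dv\lesssim\int\big(|k|^{2p-4}|\Phi|^2\varphi^{2p}+|k|^{2p-2}\varphi^{2p-2}|\nabla\varphi|^2\big)\,dv . \]
Young's inequality finishes the proof.
\end{proof}

\subsection{The blow-down}
For a closed manifold $(Y,g_Y)$, let $C(Y)$ be the cone $(0,\infty)\times Y$ with the metric $d\rho^2+\rho^2g_Y$. By the data \emph{at scale $R$} we mean $(R^{-2}g,R^{-1}k,R^{-1}r)$. We measure their convergence in $W^{m+2,p}\times W^{m+1,p}\times C^0$.

\begin{proposition}[Blow-downs are flat cones]\label{blowdown}
Let $\Phi\in W^m_{-2-\ve}$, and let $x_i$ be points with $R_i:=r(x_i)\to\infty$ and $\vol B(x_i,R_i/2)\ge vR_i^n$ for some $v>0$. Then a subsequence of the data at scale $R_i$, pointed at $x_i$, converges on compact sets to $(C(Y),0,\rho)$. Here $Y=S^{n-1}/\Gamma$ is a spherical space form with $\vol Y\ge2^{-n}nv$.
\end{proposition}
\begin{proof}
Denote the rescaled data by $(g_i,k_i,r_i)$ and fix $L>1$. On $\{L^{-1}\le r_i\le L\}$, the tensors $\Phi_i$ tend to zero in $W^{m,p}$ and the volume is bounded by Lemma~\ref{volume}. Lemma~\ref{simons} bounds $k_i$ in $L^{2p}$ there. By \eqref{gauss}, $\Rm_{g_i}$ is bounded in $L^p$ and $\Ric_-\to0$ in $L^p$.

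\textbf{Convergence.} Let $U_i(L)$ be the set of points which are joined to $x_i$ by a curve of length less than $L$ in $\{r_i>L^{-1}\}$. We apply Theorem~\ref{PW} along chains of a bounded number of overlapping balls, starting with $B(x_i,\frac12)$. For large $i$, this gives $\vol B(x,s)\ge v(L)s^n$ for all $x\in U_i(L)$ and $s\le\frac1{4L}$. Theorem~\ref{harm} now provides uniform harmonic charts on each $U_i(L)$.

In these charts, $\partial g_i$ and $k_i$ are bounded in $L^{2p}$. The interior estimate for \eqref{codazzi} therefore bounds $k_i$ in $W^{1,p}$. After passing to a subsequence, $k_i$ and $\partial g_i$ converge strongly in $L^{2p}$. The system \eqref{codazzi} and the equation
\[ -\tfrac12g^{ab}\partial_a\partial_bg=\tr G+k\circ k-Hk+\partial g*\partial g \]
then give strong convergence of $(g_i,k_i)$ in $W^{2,p}\times W^{1,p}$. Both systems are subcritical, so the usual bootstrap gives convergence in $W^{m+2,p}\times W^{m+1,p}$.

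Letting $L\to\infty$, the Cheeger-Gromov construction yields a connected limit $(N,g,k,\rho)$ with $\Phi=0$. It is smooth by the same bootstrap. The function $\rho>0$ is $1$-Lipschitz, and the closed balls of radius less than $\rho(x)$ around any $x\in N$ are compact. From every point, there starts a unit speed curve along which $\rho$ decreases at unit rate.

\textbf{The limit is a cone.} The integral in \eqref{almostharmonic} is scale invariant. It passes to the limit because $r_i\to\rho$ uniformly and $\nabla r_i\to\nabla\rho$ weakly on compact sets. Thus $\rho^{2-n}$ is harmonic. Consequently, $\rho$ is smooth, $|\nabla\rho|=1$, and $\Delta\rho=\frac{n-1}\rho$. As $\Ric=k\circ k$, Bochner's formula reads
\[ \Big|\nabla^2\rho-\frac{g-d\rho^2}\rho\Big|^2+|k(\nabla\rho,\cdot)|^2=0 . \]
The flow lines of $\nabla\rho$ exist for all $\rho\in(0,\infty)$ by the compactness of balls. Hence $N$ is the cone over a complete, connected manifold $Y$. Since $\Ric\ge0$ on $N$, we have $\Ric_Y\ge(n-2)g_Y$, and $Y$ is compact by Myers' theorem.

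\textbf{The limit is flat.} Differentiating $k(\nabla\rho,\cdot)=0$ gives $(\nabla_Xk)(\nabla\rho,\cdot)=-\rho^{-1}k(X,\cdot)$. Because $\nabla k$ is totally symmetric, it follows that $|\nabla k|^2\ge3\rho^{-2}|k|^2$ and $\nabla_{\nabla\rho}k=-\rho^{-1}k$. In particular, $|k|^2=\rho^{-2}\kappa$ for a function $\kappa\ge0$ on $Y$. At a point with $\rho=1$ where $\kappa$ is maximal, Lemma~\ref{simons} gives
\[ 3\kappa\le\tfrac12\Delta|k|^2=\tfrac12\Delta_Y\kappa+(4-n)\kappa\le(4-n)\kappa . \]
Thus $k=0$, and $N$ is flat by the Gau\ss\ equation. The bound on $\vol Y$ holds because $\{\rho<2\}$ contains a ball of volume at least $v$.
\end{proof}

Next, we pass from a sequence of scales to all scales. The gluing is the one familiar from \cite{BKN,AC}.

\begin{proposition}[A preliminary chart]\label{prechart}
If the data set is non-collapsed and $\Phi\in W^m_{-2-\ve}$, then the end is diffeomorphic to $(0,\infty)\times S^{n-1}/\Gamma$ for a finite group $\Gamma\subset O(n)$ acting freely. Its universal cover has a smooth chart $z$ onto the exterior of a ball such that
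\begin{equation}\label{small}
 |z|/r\to1,\qquad \|g-\delta\|_{m+2,j}+2^j\|k\|_{m+1,j}\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Call an embedding of $\{\frac18\le\rho\le8\}\subset C(Y)$ into $M$ a \emph{$(Y,\beta)$-neck at scale $R$} if it pulls back the data at scale $R$ to data which are $\beta$-close to those of the cone. By Proposition~\ref{blowdown}, there is a space form $Y$ for which $(Y,\beta)$-necks exist at arbitrarily large scales, for every $\beta>0$.

Let $\phi$ be a $(Y,\beta_0)$-neck at a large scale $R$, where $\beta_0$ is small, and let $x$ be a point of its image with $r(x)=2R$. The volume assumption of Proposition~\ref{blowdown} holds at $x$ with a constant $v=v(Y)$. Hence $x$ lies in a $(Y',\beta')$-neck $\phi'$ at scale $2R$. Here $\beta'\to0$ as $R\to\infty$, and $Y'$ belongs to a finite list of space forms depending only on $Y$. The connected set $\phi(\{\frac54\le\rho\le3\})$ meets the image of $\phi'$ but not its boundary, so it is contained in this image. The same holds with the roles exchanged. Thus the transition map is almost an isometry between annuli of $C(Y)$ and $C(Y')$, and it almost preserves $\rho$ after scaling. If $\beta_0$ is small, the Arzel\`a-Ascoli theorem and the finiteness of the list force $Y'$ to be isometric to $Y$.

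By induction, we get overlapping $(Y,\beta_j)$-necks at the scales $2^jR$ with $\beta_j\to0$. By the transformation rule for Christoffel symbols, the rescaled transition maps approach the isometry group of $Y$ in $W^{m+3,p}$. We compose the necks successively with isometries of $Y$ such that the transition maps tend to the identity, and we interpolate between them with a fixed cut-off function. The result is a proper embedding of an exterior region of $C(Y)$ with the asserted asymptotics. Its image is a neighborhood of infinity because $M$ has only one end.
\end{proof}

\section{The main theorem}\label{mainsec}
\subsection{Statement and sharpness}
\begin{theorem}[Characterization of asymptotically flat initial data]\label{main}
Let $(M,g,k)$ be an exterior data set and $0<\ve<n-1$. The following are equivalent:
\begin{enumerate}
\item[(a)] the data set is non-collapsed and $(F,\nabla H,H^2)\in W^m_{-2-\ve}$;
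\item[(b)] a finite cover of the end is asymptotically flat of order $\ve$.
\end{enumerate}
If \textup{(a)} holds and $F\in W^m_{-2-\tau}$ for some $\tau\ge\ve$, then there are a chart $y$ of this cover and a function $f$ with $df\in W^{m+2}_{-\ve}$ such that
\begin{equation}\label{graph}
 g-(\delta-df\otimes df)\in W^{m+2}_{-\tau},\qquad k-\frac{\partial^2f}{\sqrt{1-|df|^2}}\in W^{m+1}_{-1-\tau}.
\end{equation}
No cover is needed if the end is simply connected, or if $n$ is odd and $M$ is orientable. If the assumptions hold for all $m$, then $y$ and $f$ can be chosen independently of $m$.
\end{theorem}
The tensors subtracted in \eqref{graph} are the data of the graph $t=f(y)$ in Minkowski space.

\begin{remark}[The assumptions are needed]\label{sharp}
All of the following examples have $F=0$.

(i) The cone $t=a|y|$ in Minkowski space, with $0<a<1$, is non-collapsed and satisfies $rH\to(n-1)a$. It is not asymptotically flat. For $H=O(r^{-1})$, even the topological conclusion fails. Indeed, let $Y$ be a closed hyperbolic $(n-1)$-manifold and consider the slice $s=2t\ge1$ of the flat spacetime $-dt^2+t^2g_Y+ds^2$. It is non-collapsed and has the end $(0,\infty)\times Y$.

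(ii) Let $(T,g_T)$ be a flat $(n-1)$-torus. On $[1,\infty)\times T$, the data
\[ g=dr^2+r^{2/n}g_T,\qquad k=\frac{g-n\,dr^2}{nr} \]
satisfy $F=0$ and $H=0$, but $r|k|$ and $r^2|\Rm|$ are positive constants. Thus, on a collapsed end, $\Phi$ does not control the decay of either tensor.

(iii) The maximal catenoid given by $f'=(1+|y|^{2n-2})^{-1/2}$ has $|k|\sim|y|^{-n}$. Hence (a) does not imply (b) for $\ve>n-1$.
\end{remark}

\subsection{Technical lemmata}
We assume (a) and $F\in W^m_{-2-\tau}$ with $\tau\ge\ve$. We work on the cover and in the chart $z$ of Proposition~\ref{prechart}. By \eqref{small}, the intrinsic weighted spaces agree with those of the chart. We write $\Ann_j:=\{2^j\le|z|\le2^{j+1}\}$ and consider only large $j$.

\begin{lemma}[Decay of the second fundamental form]\label{decay}
We have $k\in W^{m+1}_{-1-\ve}$.
\end{lemma}
\begin{proof}
Let $a_j:=2^{2j}\|\Phi\|_{m,j}$ and $b_j:=2^j\|k\|_{m+1,j}$. We know that $b_j\to0$. The interior estimate for \eqref{codazzi} gives
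\begin{equation}\label{elliptic}
 b_j\lesssim\sum_{|i-j|\le1}\big(a_i+2^i\|k\|_{0,i}\big).
\end{equation}
Fix $\lambda\in(\ve,n-1)$ and define
\[ w_j:=2^{-\lambda j}+\sup_i2^{-\lambda(j-i)_+}a_i . \]
Then $a_j\le w_j$ and $w_{j+l}\le\max\{1,2^{-\lambda l}\}\,w_j$. As $0<\ve<\lambda$, Young's convolution inequality shows that $(2^{\ve j}w_j)_j\in\ell^q$. It is therefore sufficient to prove $b_j\lesssim w_j$.

Assume that this is false. For $s>0$, the supremum $\Lambda_s:=\sup_jb_j/(w_j+s)$ is attained at some $j=j(s)$. As $s\to0$, we have $\Lambda_s\to\infty$ and hence $j(s)\to\infty$. By the choice of $j$,
\[ \frac{b_{j+l}}{b_j}\le\max\{1,2^{-\lambda l}\},\qquad\frac{a_{j+l}}{b_j}\le\frac{\max\{1,2^{-\lambda l}\}}{\Lambda_s}. \]
Thus a subsequence of the tensors $b_j^{-1}2^jk(2^j\,\cdot)$ converges on $\R^n\setminus\{0\}$, weakly in $W^{1,p}_{\rm loc}$ and strongly in $L^p_{\rm loc}$. The limit $\kappa$ is not zero due to \eqref{elliptic}. By \eqref{codazzi} and \eqref{small}, it satisfies $\partial_i\kappa_{ja}=\partial_j\kappa_{ia}$ and has constant trace. The trace vanishes because $\kappa$ decays.

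As $\R^n\setminus\{0\}$ is simply connected, $\kappa=\partial^2u$ for a harmonic function $u$. The above bounds then hold pointwise, i.e.
\[ |\kappa|\lesssim|z|^{-1}\ \text{ for }|z|\ge1,\qquad|\kappa|\lesssim|z|^{-1-\lambda}\ \text{ for }|z|\le1 . \]
Write $u=u_1+u_2$, where $u_1$ is harmonic on $\R^n$ and $u_2$ vanishes at infinity. Liouville's theorem gives $\partial^2u_1=0$. Since $\lambda<n-1$, we have $u_2=o(|z|^{2-n})$ at the origin. This singularity is removable, so $u_2=0$. Hence $\kappa=0$, which is a contradiction.
\end{proof}

We need the following linear tool on $Q:=\{\frac12\le|z|\le2\}$. For a one-form $\alpha$, let $S\alpha$ be the mean value free solution of $\Delta\varphi=\dv\alpha$ with $\partial_\nu\varphi=\alpha(\nu)$ on $\partial Q$, all with respect to $\delta$. The operator $S:W^{l,p}\to W^{l+1,p}$ is bounded. The form $\alpha-dS\alpha$ is coclosed and has no normal component. As $Q$ is simply connected, Hodge theory \cite{Sw} gives
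\begin{equation}\label{hodge}
 \|\alpha-dS\alpha\|_{W^{l+1,p}(Q)}\lesssim\|d\alpha\|_{W^{l,p}(Q)} .
\end{equation}
We identify $Q_j:=\Ann_{j-1}\cup\Ann_j$ with $Q$ by scaling, and norms on $Q_j$ and $\Ann_j$ are taken after this scaling. Let $\chi$ be a fixed radial cut-off function on $\Ann_j$ which is $0$ near the inner boundary and $1$ near the outer one.

\begin{lemma}[An asymptotically parallel frame]\label{frame}
Near infinity, $V$ has a smooth orthonormal frame $s=(s_0,\dots,s_n)$ with the following properties:
\begin{enumerate}
\item[(i)] its connection form $A$ lies in $W^{m+1}_{-1-\tau}$;
\item[(ii)] the component vector $\zeta$ of $\vartheta$ satisfies $\zeta-(1,0,\dots,0)\in W^{m+2}_{-\ve}$;
\item[(iii)] there are matrices $O_j\in O(n)$ such that the components of $e$ satisfy $\|e-(0,O_j\,dz)\|_{m+2,j}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_j:=\sum_{|i-j|\le1}2^{2i}\|F\|_{m,i}$, so that $(2^{\tau j}F_j)_j\in\ell^q$. Let $E$ be the frame consisting of $\vartheta$ and the vectors $g^{-1/2}\partial_i$, and let $B$ be its connection form. By \eqref{small}, $B\to0$ in $W^{m+1,p}(Q_j)$.

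\textbf{On each annulus.} A Neumann series solves the matrix equation $\Xi=I-S(B\Xi)$ on $Q_j$, with $\Xi\to I$ in $W^{m+2,p}$. The solution is smooth by elliptic regularity. The form $\beta:=d\Xi+B\Xi$ satisfies
\[ \beta=B\Xi-dS(B\Xi),\qquad d(B\Xi)=d\beta=F\Xi-B\wedge\beta . \]
We apply \eqref{hodge} and absorb the last term to get $\|\beta\|_{W^{m+1,p}}\lesssim F_j$.

Let $*$ denote the Minkowski adjoint and $\Pi:=\Xi^*\Xi$. As $B^*=-B$, we have $d\Pi=\beta^*\Xi+\Xi^*\beta$. Define $\Pi^{-1/2}$ by its power series around $I$. Then $s^j:=E\,\Xi\,\Pi^{-1/2}$ is an orthonormal frame on $Q_j$ which approaches $E$ in $W^{m+2,p}$. Its connection form
\[ A_j=\Pi^{1/2}\Xi^{-1}\big(\beta\,\Pi^{-1/2}+\Xi\,d(\Pi^{-1/2})\big) \]
satisfies $\|A_j\|_{W^{m+1,p}}\lesssim F_j$.

\textbf{Gluing.} On $\Ann_j$, we have $s^{j+1}=s^j\theta_j$ with $\theta_j\to I$ and $d\theta_j=\theta_jA_{j+1}-A_j\theta_j$. Let $c_j$ be the value of $\theta_j$ at some point. Then $\theta_j=\exp(u_j)\,c_j$, where $u_j$ takes values in $\mathfrak{so}(n,1)$ and $\|u_j\|_{W^{m+2,p}}\lesssim F_j+F_{j+1}$. Define constant Lorentz matrices recursively by $K_{j+1}:=c_j^{-1}K_j$, starting with the identity, and set
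\[ s:=\tilde s^jK_j\quad\text{on }\Ann_j,\qquad\text{where }\tilde s^j:=s^j\exp(\chi u_j). \]
Near the outer boundary of $\Ann_j$, this equals $s^{j+1}K_{j+1}$. Hence $s$ is a smooth frame. The connection form $\tilde A_j$ of $\tilde s^j$ is $O(F_j+F_{j+1})$ in $W^{m+1,p}$, and $A=K_j^{-1}\tilde A_jK_j$.

\textbf{The boosts stay bounded.} The map $\zeta$ takes values in the unit hyperboloid $\mathbb H^n$. On $\Ann_j$, it equals $K_j^{-1}\zeta_j$, where $\zeta_j$ is the component vector of $\vartheta$ in the frame $\tilde s^j$. We know that $\zeta_j\to(1,0,\dots,0)$ and that $d\zeta_j+\tilde A_j\zeta_j$ represents $D\vartheta=k$. Therefore
\[ \|d\zeta_j\|_{W^{m+1,p}}\lesssim h_j:=2^j\|k\|_{m+1,j}+F_j+F_{j+1}. \]
Lemma~\ref{decay} shows that $(2^{\ve j}h_j)_j\in\ell^q$. As $K_j$ is an isometry of $\mathbb H^n$, the set $\zeta(\Ann_j)$ has hyperbolic diameter $O(h_j)$, whatever the size of $K_j$. Since $\sum_jh_j<\infty$, the map $\zeta$ has a limit at infinity.

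After one constant Lorentz transformation of $s$, this limit is $(1,0,\dots,0)$. Then $K_j$ moves this vector by an amount which tends to zero, so $K_j^{-1}=\operatorname{diag}(1,O_j)+o(1)$ with $O_j\in O(n)$. This proves (i) and (iii). It also gives $\|\zeta-(1,0,\dots,0)\|_{m+2,j}\lesssim\sum_{i\ge j}h_i$, which implies (ii).
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
If (b) holds, then $r/|y|\to1$ and the data set is non-collapsed. The decay of $\Phi$ follows from its definition and the multiplication properties in Section~\ref{notation}.

Now assume (a). It is sufficient to prove \eqref{graph}, since this implies (b) for $\tau=\ve$. Using the frame of Lemma~\ref{frame}, we regard $e$ as a one-form with values in Minkowski space $(\R^{n,1},\eta)$. It satisfies
\[ g=\eta(e,e),\qquad k=\eta(d\zeta+A\zeta,e),\qquad de=-A\wedge e\in W^{m+1}_{-1-\tau}. \]

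\textbf{The map to Minkowski space.} We apply $S$ to $e$ on each $Q_j$. This gives maps $X_j:Q_j\to\R^{n,1}$ for which $e-dX_j$ is estimated by \eqref{hodge} with $l=m+1$. We add constants successively such that $X_{j+1}-X_j$ has mean value zero on $\Ann_j$, and we set $X:=(1-\chi)X_j+\chi X_{j+1}$ there. By the Poincar\'e inequality,
\begin{equation}\label{omega}
 \omega:=e-dX\in W^{m+2}_{-\tau}.
\end{equation}
Write $X=(t,y)$.

\textbf{The chart.} Lemma~\ref{frame}\,(iii) gives $dy=O_j\,dz+o(1)$ on $\Ann_j$. Hence $y=O_jz+y_j+o(2^j)$ there, with constants $y_j\in\R^n$. Comparing on the common boundary of two annuli shows that $O_{j+1}-O_j\to0$ and $y_{j+1}-y_j=o(2^j)$. Thus $y_j=o(2^j)$ and $|y|/|z|\to1$.

It follows that $y$ is a proper local diffeomorphism near infinity, and therefore a covering map over the exterior of a large ball. It has only one sheet, because its Jacobian has constant sign and it has degree $\pm1$ on large spheres. So $y$ is a chart. As $dy$ and its inverse are bounded in the norms $\|\cdot\|_{m+2,j}$, the charts $y$ and $z$ define the same weighted spaces.

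\textbf{The asymptotics.} Let $f:=t\circ y^{-1}$. From $\eta(e,\zeta)=0$, we get $e^0=\sum_{i\ge1}\zeta^ie^i/\zeta^0$. Hence $df=e^0-\omega^0\in W^{m+2}_{-\ve}$ by Lemma~\ref{frame}\,(ii). The first claim in \eqref{graph} follows from \eqref{omega}, since $\eta(dX,dX)=\delta-df\otimes df$.

The future unit normal $\zeta_X$ of the graph is the same smooth function of $dX$ as $\zeta$ is of $e$. Therefore $\zeta-\zeta_X\in W^{m+2}_{-\tau}$, and
\[ k-\eta(d\zeta_X,dX)=\eta\big(d(\zeta-\zeta_X)+A\zeta,e\big)+\eta(d\zeta_X,\omega)\in W^{m+1}_{-1-\tau}. \]
This is the second claim in \eqref{graph}.

The group $\Gamma$ is the fundamental group of the end. If $n$ is odd and $M$ is orientable, it is trivial because every element of $SO(n)$ has a fixed point on $S^{n-1}$. If the assumptions hold for all $m$, then the convergence in Section~\ref{regularity} is smooth and one chart $z$ satisfies \eqref{small} for all $m$. The constructions of $s$ and $X$ do not depend on $m$.
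\end{proof}

\begin{proof}[Proof of Corollaries~\ref{simple} and~\ref{BR}]
We remove a small ball from $M$, which changes $r$ by a bounded amount. For Corollary~\ref{simple}, take $m=0$, $p>3$, $q=\infty$, and $\ve=\tau$, and use the last claim of Lemma~\ref{volume}. Morrey's inequality gives the bounds on $g-\delta$, $\partial g$, and $k$, and \eqref{gauss} gives the one on $\Rm$. For Corollary~\ref{BR}, take $m=0$, $p=q=2$, and $\ve=\frac12$. For three-dimensional vacuum data, $G$ and $\Cod$ are algebraically equivalent to $\mathcal E$ and $\mathcal B$.
\end{proof}

\section{Further characterizations: the spacetime and its energy-momentum}\label{other}
In this section, we assume that no cover is needed in Theorem~\ref{main}. Otherwise, the results apply to the cover.

\subsection{Vacuum spacetimes}
We write $T=O_\infty(r^\beta)$ if the $i$-th derivatives of $T$ are $O(r^{\beta-i})$ for every $i\ge0$.

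\begin{theorem}[Characterization of asymptotically flat vacuum spacetimes]\label{spacetime}
Let $(M,g,k)$ be a non-collapsed vacuum exterior data set. Assume that $F=O_\infty(r^{-2-\tau})$ and $H=O_\infty(r^{-1-\ve})$ for some $\tau>0$ and $\ve>0$. Then its maximal globally hyperbolic development contains a coordinate region $\{|y|>R,\ |t|<|y|/4\}$ in which the metric satisfies
\[ \mathbf g=\eta+O_\infty(|y|^{-\tau}). \]
The end of $M$ is a graph $t=f(y)$ with $f=o(|y|)$. Conversely, in every vacuum spacetime with such a region, the end of the slice $\{t=0\}$ satisfies the assumptions.
\end{theorem}
\begin{proof}
The converse is clear. For the first claim, we may assume $\ve<\min\{\tau,1\}$. Theorem~\ref{main} applies with $q=\infty$ and all $m$, and we identify the end with the graph $\Sigma$ of $f$. The rest is a scale-by-scale version of the boost argument of Christodoulou-O'Murchadha \cite{CO}. We use the standard theory of the Einstein equations in wave coordinates, see \cite{CB}.

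Along $\Sigma$, define $\mathbf g$ by $\mathbf g|_{T\Sigma}=g$ and $\mathbf g(\zeta_X,\cdot)=\eta(\zeta_X,\cdot)$. Its normal derivative is determined algebraically by two conditions: $\Sigma$ has second fundamental form $k$, and $(t,y)$ satisfy the wave coordinate condition on $\Sigma$. If both differences in \eqref{graph} vanished, this would give $\mathbf g=\eta$ and $\partial\mathbf g=0$. Hence $\mathbf g-\eta=O_\infty(|y|^{-\tau})$ and $\partial\mathbf g=O_\infty(|y|^{-1-\tau})$ along $\Sigma$.

For large $|y_0|$, consider the region
\[ \mathcal K(y_0):=\big\{|y-y_0|+2|t-f(y)|<\tfrac34|y_0|\big\}. \]
After scaling by $|y_0|$, the hypersurface $\Sigma$ is smoothly close to $\{t=0\}$. The Cauchy data differ from the trivial ones by $O(|y_0|^{-\tau})$ in every $C^i$. Local existence and Cauchy stability give a solution of the reduced equations on $\mathcal K(y_0)$ with the same bounds.

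The regions $\mathcal K(y_0)$ and their intersections have spacelike boundaries and are developments of their intersections with $\Sigma$. Hence the solutions agree on the overlaps. The gauge condition propagates because the constraints hold. The union of these regions is therefore a globally hyperbolic vacuum development of an exterior part of $\Sigma$, and it embeds into the maximal development. It contains the asserted region since $f=o(|y|)$.
\end{proof}

\subsection{The energy-momentum}
We now assume that (a) of Theorem~\ref{main} holds with $m=0$, $q=2$, and some small $\ve>0$, and that
\begin{equation}\label{finite}
 F\in W^0_{-\frac{n+2}2},\qquad\mu,|J|\in L^1(M).
\end{equation}
The first condition is satisfied if $F$ decays with any order $\tau>\frac{n-2}2$. Sections of $V$ are considered near infinity only. They are measured in the positive definite metric extending $g$ for which $\vartheta$ is a unit normal.

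\begin{definition}[Translations and position fields]
A \emph{translation} is a bounded smooth section $\xi$ of $V$ with $D\xi\in L^2$. Two translations are \emph{equivalent} if $|\xi-\xi'|/r\in L^2$. The space of equivalence classes is denoted by $\mathcal T$. A \emph{position field} is a smooth section $x$ of $V$ with $|x|\lesssim r$ and $|Dx-e|/r\in L^2$.
\end{definition}

We identify $\mathfrak{so}(V)$ with $\Lambda^2V$ and $\Lambda^{n+1}V$ with $\R$. Differential forms with values in $\Lambda V$ are multiplied by taking the exterior product in both factors, and $e^{\wedge l}$ denotes the $l$-th power of $e$. Let $\chi_R:=\chi_1(r/R)$, where $\chi_1$ is smooth and increases from $0$ to $1$ on $[1,2]$. For asymptotically flat data, we use the conventions
\begin{align*}
 E_{\rm ADM}&=\frac1{2(n-1)|S^{n-1}|}\lim\oint(\partial_ig_{ij}-\partial_jg_{ii})\,\nu^j,\\
 P_i&=\frac1{(n-1)|S^{n-1}|}\lim\oint(Hg_{ij}-k_{ij})\,\nu^j,
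\end{align*}
where the fluxes are averaged over dyadic annuli.

\begin{theorem}[Coordinate-free energy-momentum]\label{momentum}
Under the above assumptions, $\mathcal T$ is a Minkowski space of dimension $n+1$ and position fields exist. With a dimensional constant $c_n\ne0$, the limit
\[ \mathbf p(\xi):=\lim_{R\to\infty}c_n\int d\chi_R\wedge F\wedge e^{\wedge(n-3)}\wedge x\wedge\xi \]
exists, is independent of $x$ and $\chi_1$, and defines a linear form on $\mathcal T$. If the data are asymptotically flat of order $\frac{n-2}2$ in some chart, then
\[ \mathbf p(\xi^0\vartheta+\xi^i\partial_i)=E_{\rm ADM}\,\xi^0-P_i\,\xi^i \]
for all constants $\xi^0,\dots,\xi^n$.
\end{theorem}
For asymptotically flat data, curvature flux formulas of this type are due to Ashtekar-Hansen and Chru\'sciel \cite{AH,Ch2}, see \cite{BCH} for higher dimensions. What is new here is that neither $g$ nor $k$ has to decay fast enough for the ADM integrals.

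\begin{proof}
By \eqref{finite}, the frame $s$ of Lemma~\ref{frame} has $A\in L^2$. It is bounded, as is its dual. A bounded section $\xi$ is thus a translation if and only if its components satisfy $d\xi\in L^2$. By Hardy's inequality, there is then a unique constant vector $\xi_\infty$ with $|\xi-\xi_\infty|/r\in L^2$. This identifies $\mathcal T$ with $\R^{n,1}$. The inner product does not depend on $s$, as it is the limit of the mean values of $\langle\xi,\xi'\rangle$ over annuli. The section $x:=X^as_a$ is a position field because $Dx-e=AX-\omega$.

Now let $x$ be any position field, and let $A\in L^2$ be the connection form of any bounded orthonormal frame. Using $d^De=0$ and $d^DA=F+A\wedge A$, we find
\[ d\big(A\wedge e^{\wedge(n-3)}\wedge x\wedge\xi\big)=F\wedge e^{\wedge(n-3)}\wedge x\wedge\xi+(-1)^nA\wedge e^{\wedge(n-2)}\wedge\xi+\mathcal R, \]
where $|\mathcal R|/r\lesssim|A|^2+|A||D\xi|+|A||Dx-e|/r$ is integrable. We multiply by $d\chi_R$ and integrate. The left hand side contributes zero, and the contribution of $\mathcal R$ tends to zero.

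In an orthonormal frame starting with $\vartheta$, the form $A\wedge e^{\wedge(n-2)}\wedge\xi$ is a non-zero constant multiple of the flux form of the vector field
\[ U^j:=\xi^0A_i^{\,ji}+A_i^{\,0j}\xi^i-A_i^{\,0i}\xi^j . \]
We can therefore fix $c_n$ such that
\begin{equation}\label{flux}
 c_n\int d\chi_R\wedge F\wedge e^{\wedge(n-3)}\wedge x\wedge\xi=\frac1{(n-1)|S^{n-1}|}\int\langle\nabla\chi_R,U\rangle\,dv+o(1).
\end{equation}
The exterior derivative of $A\wedge e^{\wedge(n-2)}\wedge\xi$ is $F\wedge e^{\wedge(n-2)}\wedge\xi$ up to quadratic terms. In components, this reads
\[ \dv U=\mu\,\xi^0-J_i\,\xi^i+O\big(|A|^2+|A||D\xi|\big)\in L^1 . \]
Hence the right hand side of \eqref{flux} converges, and its limit does not depend on the family of cut-off functions. It does not involve $x$. It vanishes if $|\xi|/r\in L^2$, by the Cauchy-Schwarz inequality. The limit is also independent of the frame, since the left hand side is.

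In an asymptotically flat chart of order $\frac{n-2}2$, we may use the frame $(\vartheta,g^{-1/2}\partial_i)$. For it, $A_i^{\,0j}=k_{ij}$ and
\[ A_i^{\,ji}=\tfrac12(\partial_ig_{ij}-\partial_jg_{ii})+O(|g-\delta||\partial g|). \]
Because $|g-\delta|/r\in L^2$, the error terms do not contribute to \eqref{flux}. What remains are the ADM integrals.
\end{proof}

\begin{remark}[Comparison with the ADM integrals]
On the slice $t=|y|^{3/4}$ of four-dimensional Minkowski space, the ADM energy integral in the chart $y$ diverges to $-\infty$. Theorem~\ref{momentum} applies and gives $\mathbf p=0$.

More generally, if $\tau>\frac{n-2}2$ in Theorem~\ref{spacetime}, then $\mathbf p$ is the ADM energy-momentum of the slice $\{t=0\}$. To see this, orthonormalize the coordinate frame of the spacetime and let $\xi$ have constant components in it. The form $A\wedge e^{\wedge(n-2)}\wedge\xi$ is then defined on the spacetime, and the vacuum equations show that its exterior derivative is $O(|y|^{-2-2\tau})$. By Stokes' theorem, its fluxes in the two slices have the same limit.
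\end{remark}

\end{document}
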